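# A short proof of scattering for the three-dimensional Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gustafson, Nakanishi and Tsai that small localized perturbations of the constant solution of the Gross–Pitaevskii equation on $\mathbb R^3$ scatter in the weighted energy space. Two explicit algebraic identities replace the decomposition into non-resonant regions and all bilinear multiplier estimates. The nonlinear estimates then follow from Hölder's inequality and linear decay.

## 1. Introduction

We consider

$$
i\partial_t\psi+\Delta\psi=(|\psi|^2-1)\psi,\qquad \psi=1+u,\quad u=u_1+iu_2:\mathbb R^{1+3}\to\mathbb C, \tag{GP}
$$

with energy $E(\psi)=\int|\nabla\psi|^2+\frac12(|\psi|^2-1)^2\,dx$. Write $\langle x\rangle=(2+|x|^2)^{1/2}$ and $D=-i\nabla$. We identify Fourier multipliers with their symbols, and set

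$$
\Lambda=\langle D\rangle,\qquad R=\Lambda^{-2},\qquad U=|D|\Lambda^{-1},\qquad H=|D|\Lambda,\qquad \Sigma=\langle x\rangle^{-1}H^1(\mathbb R^3).
$$

**Theorem.** *There is $\delta>0$ with the following property. Let $u(0)\in H^1(\mathbb R^3)$ satisfy*

$$
\varepsilon^2:=\int\langle x\rangle^2\big(|u_1(0)|^2+|\nabla u(0)|^2\big)\,dx<\delta^2 .
$$

*Then (GP) has a unique global solution with $u\in C(\mathbb R;H^1)$. The function $v=u_1+iUu_2$ satisfies $e^{itH}v\in C(\mathbb R;\Sigma)$, and there are $v_\pm\in\Sigma$ such that, for $\pm t\ge1$,*

$$
\|v(t)-e^{-itH}v_\pm\|_{H^1}\lesssim\varepsilon^2|t|^{-1/2},\qquad
\|e^{itH}v(t)-v_\pm\|_\Sigma\lesssim\varepsilon^2|t|^{-1/6}. \tag{1}
$$

*Moreover $E(\psi)=\|\Lambda v_\pm\|_2^2$, and each map $v(0)\mapsto v_\pm$ is a bi-Lipschitz, real-analytic bijection between neighborhoods of $0$ in $\Sigma$.*

### Previous results

Apart from the explicit exponent $1/6$ and analyticity, this is the main theorem of Gustafson, Nakanishi and Tsai [8, Theorem 1.1]. Their proof occupies Sections 5–13 of [8]. Together with [3], it founded the method of space-time resonances. It uses:

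- a normal form with Coifman–Meyer symbols;
- a Strichartz estimate for singular bilinear multipliers;
- Sobolev estimates for such multipliers in ten frequency regions;
- a separate resonance analysis of the cubic terms.

Killip, Murphy and Visan [10] refined this method and extended it to the cubic-quintic equation. They assume smallness, and prove convergence, in the weaker norm $\|v\|_{H^1}+\|xv\|_2+\|x\times\nabla v\|_2$. They also use non-resonant regions and singular bilinear multipliers.

Guo, Hani and Nakanishi [5] proved scattering for small data in the energy space with one angular derivative, using spherically averaged Strichartz estimates. They need no weight and give no weighted conclusion or rate. Neither of these two theorems contains the one above, and we do not reprove them.

### What is new

The contribution is the proof, which uses none of the four ingredients listed above.

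We control the weight through rotations and the Schrödinger scaling field $S=2t\partial_t+x\cdot\nabla$. The linear flow has no scaling symmetry, but the defect is only the zeroth-order operator $2itU$. For cubic terms the defect is integrable in time. For quadratic terms, Lemma 1 writes its symbol explicitly in terms of the resonance function and the difference of the group velocities. One formula covers all frequencies and all signs. Its coefficients are products of linear multipliers, up to one geometric series. Existence, scattering and the wave operators then come from the inverse function theorem.

Several ideas are borrowed. The substitution $v\mapsto v+R|u|^2$ is from [7]. The linear decay estimates, which we reprove, are from [6, 8], and the exponent $7/9$ is from [10]. Vector fields go back to Klainerman [11], and were combined with resonance analysis in [4]. Identities expressing one derivative of a phase through the phase and its other derivatives were used for other equations in [9, 12].

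Besides textbook inequalities and interpolation, we quote one fact, also used in [8]: *solutions of (GP) with $u\in C(\mathbb R;H^1)$ are determined by $u(0)$ and conserve $E$* [1, 2].

## 2. Two identities

Let $p(\xi)=\xi/H(\xi)$. Direct computation gives

$$
|p|^2=R,\qquad \xi\cdot p=U,\qquad \nabla H=2(R^{-1}-1)p=2p+2U\xi,\qquad \xi\cdot\nabla H=2H-2U. \tag{2}
$$

Fix signs $\kappa_1,\kappa_2\in\{\pm1\}$ and nonzero frequencies $\xi_1,\xi_2$ and $\xi=\xi_1+\xi_2$. Put

$$
\tau_j=\kappa_jH(\xi_j),\qquad p_j=\xi_j/\tau_j,\qquad R_j=R(\xi_j)=|p_j|^2\le\tfrac12,\qquad p=p(\xi).
$$

Define the resonance function, the velocity difference and the scaling defect by

$$
\begin{aligned}
\Phi&=H(\xi)-\tau_1-\tau_2,\\
V&=\kappa_1\nabla H(\xi_1)-\kappa_2\nabla H(\xi_2),\\
\sigma&=U(\xi)-\kappa_1U(\xi_1)-\kappa_2U(\xi_2).
\end{aligned}
$$

**Lemma 1.** *We have*

$$
\sigma=-(p\cdot p_1)\,\Phi+(\xi_2-\tau_2p)\cdot(p_1-p_2), \tag{3}
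$$

$$
2(1-R_1R_2)(p_1-p_2)=(R_1R_2+p_1\cdot p_2)V-(p_2\cdot V)p_1-(p_1\cdot V)p_2. \tag{4}
$$

*Proof.* By (2) and the definitions,

$$
\sigma=p\cdot\xi-p_1\cdot\xi_1-p_2\cdot\xi_2,\qquad
(p\cdot p_1)\Phi=p_1\cdot\xi-p\cdot\xi_1-\tau_2\,p\cdot p_1 .
$$

Their sum is $\xi_2\cdot(p_1-p_2)+p\cdot\xi_2-\tau_2\,p\cdot p_1$. Since $\xi_2=\tau_2p_2$, this proves (3).

For (4), write $V=2(c_1p_1-c_2p_2)$ with $c_j=R_j^{-1}-1$, and let $\gamma=p_1\cdot p_2$. The coefficient of $2p_1$ on the right is

$$
(R_1R_2+\gamma)c_1-(c_1\gamma-c_2R_2)=R_2(1-R_1)+(1-R_2)=1-R_1R_2 .
$$

The coefficient of $2p_2$ is its negative, by antisymmetry in the indices. ∎

## 3. Linear estimates

Let $\|f\|_W=\|\langle x\rangle f\|_2\simeq\|\hat f\|_{H^1}$. Then

$$
\|f\|_\Sigma\simeq\|f\|_W+\|\nabla f\|_W\simeq\|\Lambda f\|_W .
$$

Call a symbol $m\in C^\infty(\mathbb R^3\setminus\{0\})$ *admissible* if $|m|+|\xi||\nabla m|$ is bounded. Examples are $U$, $\Lambda^{-1}$, the components of $\xi/|\xi|$, and their products, including the components of $p$.

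By Hardy's inequality $\||\xi|^{-1}\hat f\|_2\le2\|\nabla\hat f\|_2$, admissible multipliers are bounded on $W$ and on $\Sigma$. Since $DU^{-1}=(D/|D|)\Lambda$, we also get

$$
\|U^{-1}f\|_2+\|\nabla U^{-1}f\|_W\lesssim\|f\|_\Sigma. \tag{5}
$$

**Lemma 2.** *For $t\neq0$,*

$$
\|e^{-itH}f\|_3\lesssim|t|^{-1/2}\|f\|_{3/2},\qquad \|e^{-itH}f\|_6\lesssim|t|^{-1}\|f\|_W .
$$

*For $|t|\ge1$, also $\|e^{-itH}U^{-1}f\|_6\lesssim|t|^{-7/9}\|f\|_W$.*

*Proof.* Take $t>0$ and a smooth dyadic partition $1=\sum_N\chi(|\xi|/N)$. Let $K_N$ be the kernel of $e^{-itH}\chi(|D|/N)$. The function $h(r)=r\langle r\rangle$ satisfies

$$
h'(r)\simeq\langle r\rangle,\qquad h''(r)=2r(3+r^2)\langle r\rangle^{-3}\simeq U(r).
$$

Unless $|x|\simeq t\langle N\rangle$, two integrations by parts give $|K_N(x)|\lesssim N^3(1+tN\langle N\rangle)^{-2}$. If $|x|\simeq t\langle N\rangle$, the trivial bound and van der Corput's lemma give

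$$
|K_N(x)|=\frac c{|x|}\Big|\int_0^\infty e^{-ith(r)}\sin(r|x|)\,r\chi(r/N)\,dr\Big|
\lesssim\frac{U(N)}t\min\{N,(tU(N))^{-1/2}\}.
$$

The sum of $U(N)^{1/2}$ over $\langle N\rangle\simeq|x|/t$ is bounded. Hence

$$
\sum_N|K_N(x)|\lesssim t^{-3/2},\qquad\text{and}\qquad |K_N(x)|\lesssim\min\{N^2t^{-1},N^{1/2}t^{-3/2}\}\quad\text{for }N\le1.
$$

Suppose an operator has norm $O(1)$ on $L^2$ and norm $A$ from $L^1$ to $L^\infty$. By interpolation, it maps $L^{3/2}\to L^3$ with norm $O(A^{1/3})$ and $L^{6/5,2}\to L^6$ with norm $O(A^{2/3})$. Also $W$ embeds in the Lorentz space $L^{6/5,2}$, because $\langle x\rangle^{-1}\in L^{3,\infty}$. This proves the first two bounds.

For the third, the high-frequency part of $U^{-1}$ is admissible. The low frequencies contribute at most a constant times

$$
\sum_{N\le1}N^{-1}\min\{N^{4/3}t^{-2/3},N^{1/3}t^{-1}\}\,\|f\|_W\lesssim t^{-7/9}\|f\|_W, \tag{6}
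$$

where we split the sum at $N=t^{-1/3}$. ∎

### Profiles and waves

Let $X$ be the Banach space of $f\in C([-\infty,\infty];\Sigma)\cap C^1(\mathbb R;L^2)$ such that $\langle t\rangle\|\partial_tf\|_2\to0$ as $|t|\to\infty$, with norm

$$
\|f\|_X=\sup_t\big(\|f(t)\|_\Sigma+\langle t\rangle\|\partial_tf(t)\|_2\big).
$$

Call $f\in X$ *regular* if $f\in C^1(\mathbb R;\mathcal S)$ and $\hat f(t)$ is supported in a fixed compact subset of $\mathbb R^3\setminus\{0\}$.

Regular elements are dense. To see this, take $\rho\in C_c^\infty$ equal to $1$ near $0$. The operators $(\rho(D/n)-\rho(nD))\rho(x/n)$ converge strongly to the identity on $L^2$ and, by Hardy's inequality, on $\Sigma$. The convergence is uniform on the ranges of $f$ and $\langle t\rangle\partial_tf$, which are precompact in $\Sigma$ and $L^2$ respectively.

A *wave of sign* $\kappa=\pm1$ is a function $a=e^{-i\kappa tH}\alpha$ with $\alpha\in X$ regular. Its *size* is $\|\alpha\|_X$. Admissible multipliers map waves to waves, and complex conjugation reverses the sign. **In Sections 3 and 4, all waves have size $O(1)$.**

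Let $\Omega$ denote any component of $x\times\nabla$. It commutes with radial multipliers. By (2), the conjugation $A\mapsto e^{-i\kappa tH}Ae^{i\kappa tH}$ sends $\partial_t$, $x$ and $S=2t\partial_t+x\cdot\nabla$ respectively to

$$
L_\kappa=\partial_t+i\kappa H,\qquad J_\kappa=x-\kappa t(\nabla H)(D),\qquad S_\kappa=S+2i\kappa tU .
$$

**Lemma 3.** *Let $a$ be a wave of sign $\kappa$, and let $y=U^{-1}a$. Each of $a$, $\partial_ja$, $\partial_jy$ has the form $\Lambda a'$ with $a'$ a wave. Moreover,*

$$
\|a\|_{H^1}+\|J_\kappa a\|_{H^1}+\|J_\kappa\Lambda a\|_2+\|\Omega a\|_2+\|S_\kappa a\|_2+\langle t\rangle\|L_\kappa a\|_2\lesssim1, \tag{7}
$$

$$
\|a\|_6\lesssim\langle t\rangle^{-1},\quad\|a\|_3\lesssim\langle t\rangle^{-1/2},\quad\|\Lambda a\|_6\lesssim|t|^{-1},\quad\|\Lambda a\|_3\lesssim|t|^{-1/2}, \tag{8}
$$

$$
\|y\|_{H^1}+\|\Omega y\|_2+\|J_\kappa y\|_6+\langle t\rangle\|L_\kappa y\|_{L^2+L^6}+\|Sy\|_{L^2+L^6}\lesssim1, \tag{9}
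$$

$$
\|y\|_6\lesssim\langle t\rangle^{-7/9},\quad\|y\|_4\lesssim\langle t\rangle^{-7/12},\quad\|y\|_3\lesssim\langle t\rangle^{-7/18},\quad\|y\|_\infty\lesssim|t|^{-1/2}. \tag{10}
$$

*Proof.* The first assertion holds because $\Lambda^{-1}$, $\partial_j\Lambda^{-1}$ and $\partial_j/|D|$ are admissible. Estimate (7) follows from the definition of $X$ by conjugation. Estimate (8) follows from Lemma 2, the embedding $H^1\subset L^6$, and interpolation with $L^2$.

The first three terms in (9) are bounded by (5), using $\|J_\kappa y\|_6\lesssim\|\nabla(xU^{-1}\alpha)\|_2$. The fourth is bounded because $U^{-1}$ maps $L^2$ to $L^2+L^6$, by Sobolev's inequality at low frequencies. For the fifth, use

$$
Sy=e^{-i\kappa tH}x\cdot\nabla U^{-1}\alpha+2tL_\kappa y-2i\kappa ta .
$$

Finally, (10) follows from Lemma 2, $H^1\subset L^6$, interpolation with $L^2$, and the inequality $\|y\|_\infty^2\lesssim\|y\|_6\|\nabla y\|_6$. ∎

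### Source terms

Call $G(t,x)$ *good* if, for every bounded interval $I$,

$$
\Big\|\int_Ie^{itH}G\,dt\Big\|_2\lesssim\langle\operatorname{dist}(0,I)\rangle^{-1/4}.
$$

Every Fourier multiplier with bounded symbol preserves this property. Each of the following conditions implies it:

- **(G1)** $\|G\|_2\lesssim|t|^{-1/2}\langle t\rangle^{-3/4}$;
- **(G2)** $\|G\|_{3/2}\lesssim|t|^{-1/2}\langle t\rangle^{-1/2}$;
- **(G3)** $G=L_+B$ with $\|B\|_2\lesssim\langle t\rangle^{-1/4}$.

For (G1) and (G3), just integrate. For (G2), Lemma 2 and the Hardy–Littlewood–Sobolev inequality give

$$
\Big\|\int_Ie^{itH}G\,dt\Big\|_2^2\lesssim\iint_{I^2}\frac{\|G(t)\|_{3/2}\|G(s)\|_{3/2}}{|t-s|^{1/2}}\,ds\,dt\lesssim\|G\|_{L^{4/3}(I;L^{3/2})}^2 .
$$

Call $G\in C^1(\mathbb R;\mathcal S)$ *tame* if $\nabla G$, $\Omega G$ and $S_+G$ are good, and

$$
\|G\|_2\lesssim\langle t\rangle^{-3/2}\ \text{ for all }t,\qquad\|\nabla G\|_2\lesssim|t|^{-3/2}\ \text{ for }|t|\ge1. \tag{11}
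$$

**Lemma 4.** *If $G$ is tame, then $\big\|\int_Ie^{itH}UG\,dt\big\|_\Sigma\lesssim\langle\operatorname{dist}(0,I)\rangle^{-1/4}$.*

*Proof.* Put $g=\int_Ie^{itH}G\,dt$. Since $|\xi|^2|\nabla\hat g|^2=|\xi\cdot\nabla\hat g|^2+|\xi\times\nabla\hat g|^2$, we have

$$
\|Ug\|_\Sigma\simeq\||\xi|\hat g\|_{H^1}\lesssim\|g\|_{H^1}+\|x\times\nabla g\|_2+\|x\cdot\nabla g\|_2 .
$$

The first two terms obey the required bound because $G$, $\nabla G$ and $\Omega G$ are good. For the last, write

$$
x\cdot\nabla e^{itH}G=e^{itH}\big(S_+G+2G-2L_+(tG)\big),
$$

and note that $L_+(tG)$ is good by (11) and (G3). ∎

## 4. Nonlinear estimates

We write $m[f,g]$ for the bilinear operator with symbol $m(\xi_1,\xi_2)$, normalized by $1[f,g]=fg$. We will use the identity

$$
f\Lambda^2g=2fg+\nabla f\cdot\nabla g-\nabla\cdot(f\nabla g). \tag{12}
$$

The next lemma contains the entire resonance analysis.

**Lemma 5.** *If $a,b$ are waves of signs $\kappa_1,\kappa_2$, then $t\sigma[\Lambda a,b]$ is good.*

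*Proof.* We treat the two terms of (3) in turn.

The first contributes $-p(D)\cdot t\Phi[a',b]$, where $a'=\kappa_1(D/|D|)a$ is a vector of waves. The symbol $p$ is bounded, and the product rule gives

$$
it\Phi[a',b]=L_+(ta'b)-a'b-t(L_{\kappa_1}a')b-ta'L_{\kappa_2}b .
$$

The first term on the right satisfies (G3), since $\|ta'b\|_2\le|t|\|a'\|_3\|b\|_6\lesssim\langle t\rangle^{-1/2}$. Each other term is a wave times a function bounded in $L^2$. It is therefore $O(\langle t\rangle^{-1})$ in $L^{3/2}$ and satisfies (G2).

The second term of (3), including the factor $\Lambda$ on $a$, has symbol

$$
\Lambda(\xi_1)\Lambda(\xi_2)^2\,\big(R_2\xi_2-\kappa_2U(\xi_2)p\big)\cdot(p_1-p_2).
$$

Substitute (4). Each coefficient of $V$ on the right of (4) is a linear combination of $R_1R_2$ and products of a component of $p_1$ with a component of $p_2$. Since $\Lambda R$ and $\Lambda p$ are admissible, our symbol is a finite sum of terms

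$$
m_0(\xi)\,\frac{m_1(\xi_1)m_2(\xi_2)}{1-R_1R_2}\,\Lambda(\xi_2)\,V^{(k)},
$$

where $m_0$ is bounded, $m_1,m_2$ are admissible, and $V^{(k)}$ is a component of $V$.

We may discard $m_0$. Expand $(1-R_1R_2)^{-1}=\sum_{n\ge0}R_1^nR_2^n$, and set $a_n=R^nm_1a$ and $b_n=R^nm_2b$. These are waves of size $O((n+1)2^{-n})$, because $|R^n|+|\xi||\nabla R^n|\le(2n+1)2^{-n}$. By the definition of $J_\kappa$,

$$
tV[a_n,\Lambda b_n]=a_n\,J_{\kappa_2}\Lambda b_n-(J_{\kappa_1}a_n)\,\Lambda b_n .
$$

By (7) and (8), the $L^{3/2}$ norm of this expression is at most

$$
\|a_n\|_6\|J_{\kappa_2}\Lambda b_n\|_2+\min\big\{\|J_{\kappa_1}a_n\|_2\|\Lambda b_n\|_6,\ \|J_{\kappa_1}a_n\|_6\|\Lambda b_n\|_2\big\}
\lesssim\frac{(n+1)^24^{-n}}{\langle t\rangle}.
$$

The sum over $n$ satisfies (G2). ∎

**Lemma 6 (quadratic terms).** *If $a,b$ are waves, then $G=\Lambda^{-1}(b\,\Lambda a)$ is tame.*

*Proof.* By (8) and $L^{6/5}\subset H^{-1}$,

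$$
\|G\|_{H^1}\lesssim\|b\|_6\|\Lambda a\|_3\lesssim|t|^{-1/2}\langle t\rangle^{-1},\qquad\|G\|_2\lesssim\|b\|_3\|\Lambda a\|_2\lesssim1 .
$$

So (11) holds, and $G$ and $\nabla G$ are good by (G1).

Let $\kappa_1,\kappa_2$ be the signs of $a,b$. Since $[S,\Lambda^{\pm1}]=\mp U^2\Lambda^{\pm1}$, the product rule gives

$$
\begin{aligned}
\Omega G&=\Lambda^{-1}\big((\Omega b)\Lambda a+b\,\Lambda\Omega a\big),\\
S_+G&=\Lambda^{-1}\big((S_{\kappa_2}b)\Lambda a+b\,\Lambda(S_{\kappa_1}a-U^2a)\big)+U^2G+2i\Lambda^{-1}t\sigma[\Lambda a,b].
\end{aligned}
$$

By (7) and Lemma 5, it remains to show that $\Lambda^{-1}(g\Lambda a)$ and $\Lambda^{-1}(b\Lambda g)$ are good whenever $\|g(t)\|_2\lesssim1$.

The kernel of $\Lambda^{-1}$ lies in $L^1\cap L^{6/5}$, so $\Lambda^{-1}$ maps both $L^{3/2}$ and $L^{6/5}$ to $L^{3/2}$. Thus

$$
\|\Lambda^{-1}(g\Lambda a)\|_{3/2}\lesssim\min\{\|\Lambda a\|_6,\|\Lambda a\|_3\}\lesssim\min\{|t|^{-1},|t|^{-1/2}\},
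$$

which is (G2).

For the other term, put $g_0=\Lambda^{-1}g$, which is bounded in $H^1$. By (12),

$$
\Lambda^{-1}(b\Lambda g)=\Lambda^{-1}(2bg_0+\nabla b\cdot\nabla g_0)-\Lambda^{-1}\nabla\cdot(b\nabla g_0).
$$

The first part has the form just treated. In the second, $b\nabla g_0$ satisfies (G2) and $\Lambda^{-1}\nabla$ has bounded symbol. ∎

**Lemma 7 (cubic terms).** *If $y_j=U^{-1}a_j$ with $a_j$ waves, then $G=y_1y_2y_3$ is tame.*

*Proof.* Placing all three factors in $L^6$ gives

$$
\|G\|_2\lesssim\langle t\rangle^{-7/3},\qquad\|\nabla G\|_2\lesssim|t|^{-1}\langle t\rangle^{-14/9}.
$$

So (11) holds, and $S_+G-SG=2itUG$ satisfies (G1).

Let $Z$ be $\partial_k$, $\Omega$ or $S$. By the product rule and (9), $ZG$ is a sum of terms $gy_iy_j$, with $g$ bounded in either $L^2$ or $L^6$. In these two cases respectively,

$$
\begin{aligned}
\|gy_iy_j\|_{3/2}&\lesssim\|y_i\|_\infty\|y_j\|_6\lesssim|t|^{-1/2}\langle t\rangle^{-7/9},\\
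\|gy_iy_j\|_2&\lesssim\|y_i\|_6\|y_j\|_6\lesssim\langle t\rangle^{-14/9}.
\end{aligned}
$$

These bounds imply (G2) and (G1). ∎

**Lemma 8 (the change of variables).** *If $y_j=U^{-1}a_j$ with $a_j$ waves, then $B=R(y_1y_2)$ satisfies*

$$
\|B\|_{H^1}+\|L_+B\|_2\lesssim\langle t\rangle^{-7/6},\qquad\|e^{itH}B\|_\Sigma\lesssim\langle t\rangle^{-1/6}.
$$

*Proof.* Let $g=y_1y_2$, and let $\kappa$ be the sign of $a_1$. By (10), $\|g\|_2\le\|y_1\|_4\|y_2\|_4\lesssim\langle t\rangle^{-7/6}$. This bounds $\|B\|_{H^1}$.

Since $|\nabla H|\lesssim\Lambda$,

$$
\|e^{itH}B\|_\Sigma\simeq\|\Lambda^{-1}g\|_2+\|J_+\Lambda^{-1}g\|_2\lesssim\langle t\rangle\|g\|_2+\|xg\|_2 .
$$

By (2), $xy_1=J_\kappa y_1+2\kappa t\,(Da_1+U^{-1}p(D)a_1)$. The weighted bound therefore follows from

$$
\|xg\|_2\lesssim\big(\|J_\kappa y_1\|_6+|t|\|\nabla a_1\|_6\big)\|y_2\|_3+|t|\,\|U^{-1}p(D)a_1\|_4\|y_2\|_4\lesssim\langle t\rangle^{-1/6}.
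$$

Finally,

$$
L_+B=iUg+R(y_2\partial_ty_1+y_1\partial_ty_2),\qquad\partial_ty_1=L_\kappa y_1-i\kappa\Lambda^2a_1 .
$$

By symmetry, it suffices to bound $y_2L_\kappa y_1$ and $y_2\Lambda^2a_1$ in $H^{-2}$. By (9) and (10), the first is $O(\langle t\rangle^{-25/18})$ in $L^{6/5}+L^2\subset H^{-1}$.

Expand the second by (12). For $|t|\ge1$, the products $y_2a_1$, $\nabla y_2\cdot\nabla a_1$ and $y_2\nabla a_1$ are $O(|t|^{-25/18})$ in $L^2$, by the $L^3\times L^6$ Hölder inequality. For $|t|\le1$, the first two are bounded in $L^1\subset H^{-2}$ and the third in $L^{6/5}\subset H^{-1}$. Since $25/18>7/6$, the proof is complete. ∎

## 5. Proof of the theorem

### Step 1. The equation

Given $u$, set

$$
v=u_1+iUu_2,\qquad z=z_1+iz_2=v+R|u|^2,
$$

$$
F(u)=-i(2u_1^2+|u|^2u_1)-4H^{-1}\nabla\cdot(u_1\nabla u_2)+U(|u|^2u_2).
$$

Here $H^{-1}\nabla=ip(D)$. By Sobolev's inequality, $u\mapsto F(u)$ and $u\mapsto R|u|^2$ are continuous from $H^1$ to $L^2$.

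*Claim. Suppose that $u\in C(\mathbb R;H^1)$ is uniformly small, that $u_1\in C^1(\mathbb R;H^{-1})$, and that*

$$
L_+z=UF(u). \tag{13}
$$

*Then $1+u$ solves (GP).*

With $q=2u_1+|u|^2$, equation (GP) reads $\partial_tu_j=A_j$, where

$$
A_1=-\Delta u_2+qu_2,\qquad A_2=\Delta u_1-q(1+u_1).
$$

Both $A_j$ belong to $C(\mathbb R;H^{-1})$. Since $Hz_1=U(q-\Delta u_1)$, the imaginary part of (13) is $\partial_tUu_2=UA_2$. Integrating in time and using the injectivity of $U$ on $H^{-1}$, we obtain $\partial_tu_2=A_2$.

Next, $u_1A_1+u_2A_2=u_2\Delta u_1-u_1\Delta u_2-qu_2$ and $1-2R=U^2=-R\Delta$. Hence

$$
\begin{aligned}
A_1+2R(u_1A_1+u_2A_2)
&=-\Delta u_2+U^2(|u|^2u_2)+2R\big(u_2\Delta u_1-u_1\Delta u_2-\Delta(u_1u_2)\big)\\
&=Hz_2+U^2(|u|^2u_2)-4R\nabla\cdot(u_1\nabla u_2).
\end{aligned}
$$

By the real part of (13), this equals

$$
\partial_tz_1=\partial_tu_1+2R(u_1\partial_tu_1+u_2A_2).
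$$

These computations are valid because multiplication is bounded from $H^1\times H^{-1}$ to $H^{-2}$. Thus $e=\partial_tu_1-A_1$ satisfies $e=-2R(u_1e)$. It follows that $\|e\|_{H^{-1}}\lesssim\|u_1\|_{H^1}\|e\|_{H^{-1}}$, and smallness gives $e=0$. This proves the claim.

### Step 2. The nonlinear map

For $f\in X$, put $v=e^{-itH}f$ and $u=\operatorname{Re}v+iU^{-1}\operatorname{Im}v$. By (5), $f\mapsto u$ is bounded from $X$ to $C_b(\mathbb R;H^1)$. Also $u_1\in C^1(\mathbb R;H^{-1})$. Define

$$
\mathcal N(f)(t)=-e^{itH}R|u(t)|^2+\int_0^te^{isH}UF(u(s))\,ds .
$$

Equation (13) says exactly that $f-\mathcal N(f)$ is independent of $t$.

Suppose $f$ is regular. Then $u_1$ is a sum of two waves. Both $u_1=U^{-1}(Uu_1)$ and $u_2$ are sums of terms $U^{-1}a$ with $a$ a wave. Each of $u_1,\partial_ju_1,\partial_ju_2$ is a sum of terms $\Lambda a$. Moreover,

$$
u_1^2=2R(u_1^2)-2R\nabla\cdot(u_1\nabla u_1),\qquad H^{-1}\nabla=\frac{\nabla}{|D|}\Lambda^{-1}.
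$$

So $F(u)$ is a finite sum of admissible multipliers applied to the tame expressions of Lemmas 6 and 7. Likewise, $R|u|^2$ is a sum of the expressions of Lemma 8.

Recall that admissible multipliers are bounded on $\Sigma$. Lemmas 4 and 8 therefore bound $\mathcal N(f)(t)$ in $\Sigma$ and show that it converges there as $t\to\pm\infty$. By (11) and Lemma 8, its time derivative is $O(\langle t\rangle^{-7/6})$ in $L^2$.

The lemmas allow a different wave in each factor. By homogeneity and density,

$$
\mathcal N(f)=\mathcal N_2(f,f)+\mathcal N_3(f,f,f)
$$

for bounded real-multilinear maps $\mathcal N_k:X^k\to X$. The extension to all of $X$ agrees with the formula defining $\mathcal N$, by the $H^1\to L^2$ continuity noted in Step 1.

The same estimates give, for $\|f\|_X\le1$ and $\pm t\ge1$,

$$
\begin{aligned}
\|\mathcal N(f)(t)-\mathcal N(f)(\pm\infty)\|_{H^1}&\lesssim|t|^{-1/2}\|f\|_X^2,\\
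\|\mathcal N(f)(t)-\mathcal N(f)(\pm\infty)\|_{\Sigma}&\lesssim|t|^{-1/6}\|f\|_X^2 .
\end{aligned} \tag{14}
$$

The first line uses (11) and Lemma 8. The second uses Lemmas 4 and 8.

### Step 3. Conclusion

The map $\mathrm{id}-\mathcal N$ is a continuous polynomial on $X$ whose derivative at $0$ is the identity. By the inverse function theorem it has a real-analytic local inverse $\Psi$, with $\Psi(0)=0$ and $\Psi'(0)=\mathrm{id}$.

Regard $\Sigma$ as the subspace of time-independent functions in $X$. For small $\phi\in\Sigma$, set

$$
\Theta_s(\phi)=\Psi(\phi)(s),\qquad s\in\{0,+\infty,-\infty\}.
$$

Each $\Theta_s$ is real-analytic, fixes $0$, and has derivative the identity there. It is therefore a bi-Lipschitz analytic diffeomorphism between small neighborhoods of $0$ in $\Sigma$.

Now let $u(0)$ be as in the theorem. Since $\Lambda Uu_2=(D/|D|)\cdot Du_2$, we have $\|v(0)\|_\Sigma\lesssim\varepsilon$. Conversely, by (5), every sufficiently small $v(0)\in\Sigma$ comes from such a datum. Put

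$$
f=\Psi\big(\Theta_0^{-1}(v(0))\big).
$$

Then $f(0)=v(0)$, $\|f\|_X\lesssim\varepsilon$, and $f-\mathcal N(f)$ is constant in time. By Steps 1 and 2, the associated $u\in C(\mathbb R;H^1)$ solves (GP) with the given datum. It is the unique such solution, by the fact quoted in Section 1.

Set $v_\pm=f(\pm\infty)$. Then $e^{itH}v=f\in C(\mathbb R;\Sigma)$, and (1) follows from (14). The map $v(0)\mapsto v_\pm$ is $\Theta_{\pm\infty}\circ\Theta_0^{-1}$, which has the stated properties. Finally,

$$
E(\psi)=\|\Lambda v(t)\|_2^2+2\int u_1|u|^2\,dx+\tfrac12\|u(t)\|_4^4 .
$$

The left side is constant. The norm $\|u_1(t)\|_2$ is bounded, and $\|u(t)\|_4\to0$ by (10), which extends to all profiles in $X$ by density. Letting $t\to\pm\infty$ gives $E(\psi)=\|\Lambda v_\pm\|_2^2$. ∎

**Remark.** The pointwise decay stated after the theorem in [8] also follows. For $|t|\ge1$, estimate (8) and $W^{1,6}\subset L^\infty$ give $\|u_1\|_\infty\lesssim\varepsilon|t|^{-1}$, and the same bound for the high frequencies of $u_2$. At low frequencies, Bernstein's inequality inserts a factor $N^{1/2}$ in (6). This gives $\|u_2\|_\infty\lesssim\varepsilon|t|^{-17/18}$.
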